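\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial \mathbb{D}}

\title{Uniform approximation of inner functions by maximal Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frostman showed that Blaschke products are uniformly dense among inner functions. We prove that the same is true of maximal Blaschke products, which are determined by their critical points, and hence of indestructible Blaschke products. In fact, maximal Blaschke products form a dense $G_\delta$ set, and every non-constant inner function is the center of a continuous disk of inner functions whose other members are all maximal. The proof rests on a criterion for maximality in terms of M\"obius distortion. The criterion also produces a maximal Blaschke product in the little Bloch space.
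\end{abstract}

\section{Introduction}

Equip the unit disk $\D$ with the hyperbolic metric $\lambda(z)|dz|$, where $\lambda(z) = 2/(1-|z|^2)$, and write $d_h$, $A_h$ and $B_h(z,r)$ for the associated distance, area and disks. An analytic map $F : \D \to \D$ pulls $\lambda$ back to $\lambda_F = 2|F'|/(1-|F|^2)$, and the Schwarz lemma gives $\lambda_F \le \lambda$. Following O.~Ivrii and A.~Nicolau \cite{IN}, we call
$$
\mu_F(z) = 1 - \frac{\lambda_F(z)}{\lambda(z)}, \qquad z \in \D,
$$
the {\em M\"obius distortion} of $F$.

Let $m$ be Lebesgue measure on $\T$, normalized to have mass one. A bounded analytic function is {\em inner} if its radial limits are unimodular $m$ a.e. We write $\mathcal I$ for the set of non-constant inner functions with the distance $\|F-G\|_\infty$. It is a complete metric space. For $a \in \D$, put
$$
\varphi_a(z) = \frac{z-a}{1-\overline a z}.
$$
A theorem of O.~Frostman \cite{frostman} says that if $F \in \mathcal I$, then $\varphi_a \circ F$ is a Blaschke product for all $a$ outside a set of logarithmic capacity zero. In particular, Blaschke products are dense in $\mathcal I$. If there are no exceptional values of $a$ at all, $F$ is called an {\em indestructible Blaschke product}.

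A non-constant analytic map $F : \D \to \D$ is {\em maximal} if $\lambda_G \le \lambda_F$ for every analytic map $G : \D \to \D$ such that $G'/F'$ is holomorphic. In other words, $F$ contracts the hyperbolic metric no more than its critical points force it to. By the work of M.~Heins \cite{heins}, D.~Kraus \cite{kraus} and D.~Kraus and O.~Roth \cite{KR}, the critical set of any non-constant self-map of $\D$ is also the critical set of a maximal one, which is unique up to post-composition with an automorphism. Moreover, {\em every maximal map is an indestructible Blaschke product}. Maximal maps are therefore known as {\em maximal Blaschke products}. They are the inner functions to which Heins' parametrization of finite Blaschke products by critical sets extends. For the parametrization of the remaining inner functions, see \cite{inner, critical, critical2}.

Kraus and Roth \cite{KR} put forward maximal Blaschke products as the infinite-degree counterpart of finite Blaschke products. This raises the question of whether they are abundant enough to replace Blaschke products in Frostman's theorem: {\em is every non-constant inner function a uniform limit of maximal Blaschke products, or at least of indestructible ones?} Frostman's method gives no information, because both properties are unchanged when $F$ is replaced by $\varphi_a \circ F$. To our knowledge, neither version of the question has been answered before.

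We use the following notation. The letter $A$ stands for Euclidean area. The Carleson square over an arc $I \subset \T$ is $Q_I = \{ r\xi : \xi \in I,\ 1 - m(I) < r < 1\}$. Zeros are always counted with multiplicity. A {\em subproduct} of a Blaschke product $u$ is a Blaschke product formed from some of the zeros of $u$.

Our main result answers both versions of the question in the affirmative:

\begin{theorem}
\label{main-thm}
Maximal Blaschke products form a dense $G_\delta$ subset of $\mathcal I$. Moreover, for every $F \in \mathcal I$ there is a continuous map $a \mapsto F_a$ from $\D$ to $\mathcal I$ such that $F_0 = F$ and $F_a$ is a maximal Blaschke product for every $a \neq 0$.
\end{theorem}

The deformation is obtained by applying Frostman's shift to only a part of the function:

\begin{theorem}
\label{factor-thm}
Every infinite Blaschke product $u$ has a factorization $u = u_1 u_2$ into two maximal Blaschke products such that
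\begin{equation}
\label{eq:Ba}
B_a = u_2 \cdot (\varphi_a \circ u_1)
\end{equation}
is a maximal Blaschke product for every $a \in \D \setminus \{0\}$.
\end{theorem}

\subsection*{Remarks}

\paragraph*{1.} Since $B_0 = u$ is an arbitrary infinite Blaschke product, the value $a = 0$ has to be excluded. Unlike in Frostman's theorem, there are no other exceptional values. Note that $\|B_a - u\|_\infty \le 2|a|/(1-|a|)$.

\paragraph*{2.} D.~Marshall \cite{marshall} proved that the closed unit ball of $H^\infty$ is the closed convex hull of the Blaschke products. R.~Douglas and W.~Rudin \cite{DR} proved that every unimodular function in $L^\infty(\T)$ is a uniform limit of quotients of inner functions. Theorem \ref{main-thm} strengthens both results along with Frostman's:

\begin{corollary}
\label{main-cor}
{\em (a)} A generic element of $\mathcal I$, in the sense of Baire category, is an indestructible Blaschke product.

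{\em (b)} The closed unit ball of $H^\infty$ is the closed convex hull of the maximal Blaschke products.

{\em (c)} Every unimodular function in $L^\infty(\T)$ is a uniform limit of quotients of maximal Blaschke products.
\end{corollary}

\paragraph*{3.} Indestructible Blaschke products were characterized by R.~McLaughlin \cite{mclaughlin}. H.~Morse \cite{morse} showed that indestructibility can depend on a single zero. For recent results on the stability of this class under iteration, see \cite{KMR}.

\paragraph*{4.} J.~Garnett and P.~Jones asked the analogous density question for interpolating Blaschke products, see \cite{MS, HN, NS}. The present paper is independent of that question. Indeed, an interpolating Blaschke product need not be indestructible, as one sees from $\varphi_a \circ S$, where $a \ne 0$ and $S(z) = \exp \bigl( \frac{z+1}{z-1} \bigr)$.

\subsection{Maximality and M\"obius distortion}

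A related result is \cite[Theorem 1.1]{IN}. There, Ivrii and Nicolau show that if $\mu_F(z) (1-|z|)^{-1} dA(z)$ is a Carleson measure, then $F$ is a maximal Blaschke product. We also certify maximality through the M\"obius distortion, examined on hyperbolic disks of bounded size.

Their condition asks for small distortion at most points, and it cannot be arranged by a small perturbation. We show that much less is needed. It is enough to keep $\mu_F$ away from $1$ in a logarithmic sense, along a sequence of circles, and only where $F$ is far from the unit circle:

\begin{theorem}
\label{criterion}
Let $F : \D \to \D$ be a non-constant analytic map. Suppose that for every $0 < R < 1$,
\begin{equation}
\label{eq:criterion}
\liminf_{r \to 1} \int_{\{\xi \in \T \,:\, |F(r\xi)| < R\}} \log \frac{1}{1 - \mu_F(r\xi)} \, dm(\xi) = 0.
\end{equation}
Then $F$ is a maximal Blaschke product.
\end{theorem}

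For an inner function, the measure of the set in \eqref{eq:criterion} tends to zero. This leaves so much room that the distortion may even tend to its largest possible value:

\begin{theorem}
\label{bloch-thm}
There is a maximal Blaschke product $F$ such that
$$
\lim_{|z| \to 1} \frac{(1-|z|^2)|F'(z)|}{1-|F(z)|^2} = 0.
$$
In particular, the little Bloch space contains an infinite maximal Blaschke product.
\end{theorem}

\subsection*{Remarks}

\paragraph*{1.} The maps characterized in \cite{IN} are not dense in $\mathcal I$. They almost preserve the area of large hyperbolic disks, so for each $s<1$ they cannot satisfy $|F| \le s$ on arbitrarily large disks. Hence they lie at distance at least $1$ from the function $S$ above.

\paragraph*{2.} Suppose that $F$ is inner and that $F'$ is in the Nevanlinna class. Ivrii \cite[Corollary 2.2]{inner} showed that $F$ is maximal if and only if the inner factor $B$ of $F'$ is a Blaschke product. Since Dyakonov's inequality \cite[Corollary 2.1]{dyakonov} gives $1 - \mu_F \ge |B|$, condition \eqref{eq:criterion} is necessary as well as sufficient in this class. We do not claim that it is necessary in general.

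\paragraph*{3.} C.~Bishop \cite{bishop} constructed an infinite indestructible Blaschke product in the little Bloch space. Inner functions with $\lambda_F/\lambda \to 0$ were found by W.~Smith \cite{smith} and by A.~Aleksandrov, J.~Anderson and A.~Nicolau \cite{AAN}. Theorem \ref{bloch-thm} strengthens both of these existence statements.

\bigskip

Section 2 collects some elementary facts. Theorem \ref{criterion} is proved in Section 3. Section 4 contains the main construction, which chooses the subproduct $u_1$ so as to create oscillation at one prescribed scale. In Section 5, we combine infinitely many scales and deduce Theorems \ref{main-thm} and \ref{factor-thm} and Corollary \ref{main-cor}. Theorem \ref{bloch-thm} is proved in Section 6.

\section{Preliminary observations}

Let $\mathcal S$ be the set of non-constant analytic self-maps of $\D$, with the topology of locally uniform convergence.

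\begin{lemma}
\label{g-delta}
The maximal maps form a $G_\delta$ subset of $\mathcal S$.
\end{lemma}

\begin{proof}
Let $\mathcal E_n$ be the set of $F \in \mathcal S$ for which there are an analytic map $G : \D \to \D$ and a point $z$ such that $G'/F'$ is holomorphic and
$$
G(0) = 0, \qquad |z| \le 1 - 1/n, \qquad \lambda_G(z) \ge \lambda_F(z) + 1/n.
$$
Post-composing $G$ with an automorphism changes neither $\lambda_G$ nor the critical points. Hence $\bigcup_n \mathcal E_n$ is the set of non-maximal maps, and it suffices to show that $\mathcal E_n$ is closed.

Suppose that $F_k \in \mathcal E_n$ converge to $F \in \mathcal S$. After passing to a subsequence, the corresponding $G_k$ and $z_k$ converge to a self-map $G$ and a point $z$, which satisfy the displayed conditions. The holomorphic functions $G_k'/F_k'$ converge to $G'/F'$ uniformly on every circle $\{|z| = r\}$ on which $F' \ne 0$. By the maximum principle, $G'/F'$ is holomorphic.
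\end{proof}

It is convenient to work with the quantity
$$
\delta_F(z) = (1-|z|^2)|F'(z)|, \qquad \text{which satisfies} \qquad \delta_F \le 1 - \mu_F \le 1.
$$
The next lemma says that a lower bound for $\delta_F$ at one point spreads to a hyperbolic disk. It plays the role of \cite[Lemmas 2.3 and 2.4]{IN}.

\begin{lemma}
\label{spreading}
For every $D > 0$ there is a constant $C(D)$ such that for all $F \in \mathcal S$ and $p \in \D$,
$$
\int_{B_h(p,D)} \log \frac{1}{\delta_F} \, dA_h \le C(D) \biggl( 1 + \log \frac{1}{\delta_F(p)} \biggr).
$$
\end{lemma}

\begin{proof}
Since $\delta_{F \circ \psi} = \delta_F \circ \psi$ for every automorphism $\psi$ of $\D$, we may assume that $p = 0$. The estimate then follows from the sub-mean value inequality for $\log|F'|$ on circles centered at the origin.
\end{proof}

For a Blaschke product $b$, put
$$
V_b(z) = \sum_{b(\alpha) = 0} \bigl( 1 - |\varphi_\alpha(z)|^2 \bigr), \qquad \ell_b(z) = (1-|z|^2) \frac{b'(z)}{b(z)}.
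$$
Both quantities are additive under multiplication. We use the notation $\ell_F$ for other self-maps too, so that $\delta_F = |F| \cdot |\ell_F|$. For $0 \le x_i \le 1$, we have $1 - \prod x_i \le \sum (1-x_i) \le \sum \log(1/x_i)$, and so
\begin{equation}
\label{eq:V-bounds}
1 - |b(z)|^2 \, \le \, V_b(z) \, \le \, 2 \log \frac{1}{|b(z)|}.
\end{equation}
Since $1 - |\varphi_\alpha(z)|^2 = \cosh^{-2}(d_h(z,\alpha)/2)$, we also have the Harnack inequality
\begin{equation}
\label{eq:harnack}
V_b(z) \le e^{d_h(z,w)} \, V_b(w), \qquad z, w \in \D.
\end{equation}
Finally, recall from \cite[Chapter II]{garnett} that every Blaschke product satisfies
\begin{equation}
\label{eq:blaschke-mean}
\lim_{r \to 1} \int_{\T} \log \frac{1}{|b(r\xi)|} \, dm(\xi) = 0.
\end{equation}

\section{A criterion for maximality}

\subsection{Proof of Theorem \ref{criterion}}

The proof adapts Ahlfors' device \cite{ahlfors} of comparing with the hyperbolic metric of a smaller disk. Here, the smaller disk is taken in the target.

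\begin{proof}[Proof of Theorem \ref{criterion}]
Let $G : \D \to \D$ be an analytic map such that $G'/F'$ is holomorphic, and fix $0 < R < 1$. On the set $\Omega = \{|F| < R\}$, consider the density
$$
\rho = \frac{2R\,|F'|}{R^2 - |F|^2} \, \ge \, \lambda_F,
$$
which is the pullback of the hyperbolic metric of the disk $\{|w| < R\}$. The function
$$
\Theta = \biggl| \frac{G'}{F'} \biggr| \cdot \frac{\max(R^2 - |F|^2, 0)}{R\,(1-|G|^2)}
$$
is continuous on $\D$, vanishes outside $\Omega$ and satisfies $\lambda_G = \Theta \rho$ on $\Omega$. On the open set $\{\Theta > 1\}$, it is smooth and
$$
\Delta \log \Theta \, = \, \lambda_G^2 - \rho^2 \, = \, (\Theta^2 - 1)\rho^2 \, \ge \, 0.
$$
Therefore, $\log^+ \Theta$ is subharmonic in $\D$.

Since $\lambda_G \le \lambda$ and $\rho \ge \lambda_F$, we have
$$
\log^+ \Theta \, \le \, \log \frac{\lambda}{\lambda_F} \, = \, \log \frac{1}{1-\mu_F} \qquad \text{on } \Omega,
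$$
while $\log^+\Theta = 0$ elsewhere. The circular means of $\log^+ \Theta$ are non-negative and non-decreasing in the radius, so \eqref{eq:criterion} forces them to vanish. Thus $\lambda_G \le \rho$ on $\Omega$. Letting $R \to 1$ gives $\lambda_G \le \lambda_F$ on $\D$.
\end{proof}

For a finite Blaschke product, the set in \eqref{eq:criterion} is empty when $r$ is close to $1$. We recover the classical fact that non-constant finite Blaschke products are maximal.

\subsection{Averages over annuli}

For $F \in \mathcal S$, $0 < R < 1$ and an integer $N \ge 4$, set
$$
\mathcal A_N = \Bigl\{ 1 - \frac{2}{N} \le |z| \le 1 - \frac{1}{N} \Bigr\}, \qquad
\Lambda_N(F,R) = N \int_{\mathcal A_N \cap \{|F| \le R\}} \log \frac{1}{\delta_F} \, dA.
$$

\begin{lemma}
\label{annuli}
{\em (i)} If $\liminf_{N \to \infty} \Lambda_N(F,R) = 0$ for every $0<R<1$, then $F$ is a maximal Blaschke product.

{\em (ii)} For fixed $N$ and $R$, the function $F \mapsto \Lambda_N(F,R)$ is upper semicontinuous on $\mathcal S$.
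\end{lemma}

\begin{proof}
(i) Since $\delta_F \le 1 - \mu_F$, integration in polar coordinates gives a radius $r \in [1-2/N, 1-1/N]$ for which the integral in \eqref{eq:criterion} is at most $\Lambda_N(F,R)$. Now apply Theorem \ref{criterion}.

(ii) Let $F_k \to F$ in $\mathcal S$. Choose a closed disk $\{|z| \le s\}$, $1 - 1/N < s < 1$, such that $F' \ne 0$ on its boundary. By Hurwitz's theorem, for large $k$, the function $F_k'$ is the product of a monic polynomial of fixed degree and a zero-free function on this disk. Both factors converge to the corresponding factors of $F'$. It follows that $\log|F_k'| \to \log|F'|$ in $L^1(\mathcal A_N)$.

For any $R' \in (R,1)$ and all large $k$, the set $\mathcal A_N \cap \{|F_k| \le R\}$ is contained in $\{|F| \le R'\}$. Hence $\limsup_k \Lambda_N(F_k,R) \le \Lambda_N(F,R')$, and we let $R'$ decrease to $R$.
\end{proof}

\section{Creating oscillation at one scale}

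\subsection{Background on logarithmic derivatives}

On the unit circle, the terms of the logarithmic derivative of a Blaschke product all have the same argument, see \cite{AC}. The following lemma is a version of this familiar fact for points near a zero-free part of the circle.

\begin{lemma}
\label{no-cancellation}
Let $b$ be a Blaschke product, $\xi \in \T$ and $p \in \D$. If $|p - \xi| \le \frac15 |\xi - \alpha|$ for every zero $\alpha$ of $b$, then
$$
\tfrac12 V_b(p) \, \le \, |\ell_b(p)| \, \le \, \tfrac32 V_b(p).
$$
\end{lemma}

\begin{proof}
For each zero $\alpha$, write $p - \alpha = (\xi - \alpha)(1+\varepsilon_1)$ and $1 - \overline\alpha p = (1 - \overline\alpha \xi)(1+\varepsilon_2)$. By assumption, $|\varepsilon_1|, |\varepsilon_2| \le 1/5$. We have
$$
\xi \, \ell_{\varphi_\alpha}(p) \, = \, \bigl(1 - |\varphi_\alpha(p)|^2\bigr) \cdot \frac{\xi(1 - \alpha \overline p)}{p - \alpha} \, = \, \bigl(1 - |\varphi_\alpha(p)|^2\bigr) \cdot \frac{1 + \overline{\varepsilon_2}}{1 + \varepsilon_1}.
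$$
The last fraction is within $1/2$ of $1$. Summing over the zeros gives $|\xi \ell_b(p) - V_b(p)| \le V_b(p)/2$.
\end{proof}

Next, we compute the effect of shifting a factor. If $u = u_1u_2$ and $B_a$ is given by \eqref{eq:Ba}, then
\begin{equation}
\label{eq:shift}
\ell_{B_a} = \ell_u + \ell_{u_1} \cdot (\Psi_a \circ u_1)
\end{equation}
away from the zeros of $u$ and $B_a$, where
$$
\Psi_a(w) \, = \, \frac{w \varphi_a'(w)}{\varphi_a(w)} - 1 \, = \, \frac{\overline a w^2 - 2|a|^2 w + a}{(w-a)(1 - \overline a w)}.
$$
For an integer $n \ge 2$, let $K_n = \{ a : 1/n \le |a| \le 1 - 1/n \}$.

\begin{lemma}
\label{psi-lemma}
If $a \in K_n$ and $1 - \frac{1}{2n} \le |w| < 1$, then
$$
\frac{(1-|w|)^2}{4n} \, \le \, |\Psi_a(w)| \, \le \, 8n^2, \qquad |\varphi_a(w)| \ge \frac{1}{4n}.
$$
\end{lemma}

\begin{proof}
The roots of the numerator of $\Psi_a$ are $\frac{a}{|a|} \bigl( |a| \pm i\sqrt{1-|a|^2} \bigr)$, and both lie on the unit circle. Hence the modulus of the numerator is between $|a|(1-|w|)^2$ and $4$. It remains to note that $\frac{1}{2n} \le |w-a| \le 2$ and $\frac1n \le |1 - \overline a w| \le 2$.
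\end{proof}

\subsection{A selection argument}

We now choose $u_1$ so that the two terms in \eqref{eq:shift} do not cancel. Where $u$ already oscillates, we keep the zeros of $u_1$ far away. Where $u$ is almost constant and not close to the unit circle, it has many zeros underneath, and we put some of them into $u_1$.

\begin{lemma}
\label{selection}
Let $u$ be a non-constant Blaschke product, let $b$ be a finite subproduct of $u$, possibly constant, and let $n \ge 2$. For every sufficiently large even $N$, there is a subproduct $v_N$ of $u$ with zeros in $\{|z| > 1 - 1/N\}$ and with the following property. If $u_1 = b v_N$, $u_2 = u/u_1$ and $B_a$ is given by \eqref{eq:Ba}, then
\begin{equation}
\label{eq:selection}
\sup_{a \in K_n} \Lambda_N \Bigl( B_a, 1 - \frac1n \Bigr) \, \le \, C \int_{\T} \log \frac{1}{|u((1 - h/N)\xi)|} \, dm(\xi).
\end{equation}
The constants $C, h > 0$ depend only on $n$. The estimate holds for any choice of the unimodular constant in $u_1$.
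\end{lemma}

\begin{proof}
{\em Step 0. The grid and the constants.} Divide the unit circle into $N$ consecutive half-open arcs $I_k$, $k \in \mathbb Z/N\mathbb Z$, of equal length. Let $\xi_k$ be the center of $I_k$. For $0 < h \le 1/5$, put
$$
Q_k = Q_{I_k}, \qquad T_k = \{ z \in \mathcal A_N : z/|z| \in I_k \}, \qquad p_k = (1 - h/N)\xi_k.
$$
We write $|j-k|$ for the distance in $\mathbb Z/N\mathbb Z$. As $N$ is even, the parity of an index is well defined.

If $\alpha \in Q_j$ and $j \ne k$, then the angle between $\alpha$ and $\xi_k$ is between $\pi|j-k|/N$ and $3\pi|j-k|/N$. Hence $|\xi_k - \alpha| \ge |j-k|/N$, and $|1 - \overline\alpha p_k|$ is comparable to $|j-k|/N$. Since
$$
1 - |\varphi_\alpha(p_k)|^2 = \frac{(1-|p_k|^2)(1-|\alpha|^2)}{|1 - \overline\alpha p_k|^2},
$$
there is an absolute constant $C_0 \ge 1$ such that
\begin{equation}
\label{eq:off-diagonal}
\frac{1}{C_0} \cdot \frac{hN(1-|\alpha|)}{|j-k|^2} \, \le \, 1 - |\varphi_\alpha(p_k)|^2 \, \le \, C_0 \cdot \frac{hN(1-|\alpha|)}{|j-k|^2}, \qquad \alpha \in Q_j, \ j \ne k.
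\end{equation}
For $\alpha \in Q_k$, the inequality $|1 - \overline\alpha p_k| \ge h/N$ gives
\begin{equation}
\label{eq:diagonal}
1 - |\varphi_\alpha(p_k)|^2 \le \frac{4N(1-|\alpha|)}{h}.
\end{equation}
Every $\alpha \in \D \setminus Q_k$ satisfies $|\xi_k - \alpha| \ge 1/N$. Thus {\em Lemma \ref{no-cancellation} applies at $p_k$ to any Blaschke product which has no zeros in $Q_k$}.

Fix $h = 1/(32C_0 n)$. There is a constant $D_1$, depending only on $h$, such that $d_h(z,p_j) \le D_1$ whenever $z \in T_k$ and $|j-k| \le 1$. Define
$$
\sigma = \frac{e^{-D_1}}{2n^2}, \qquad \kappa = \frac{h\sigma}{40}, \qquad \tau = \frac{h\kappa}{C_0}, \qquad \eta = \frac{\tau^3}{256n}, \qquad L = \Bigl\lceil \frac{6n}{\eta} \Bigr\rceil.
$$
These constants depend only on $n$. Note that $\sigma, \kappa, \tau < 1$ and $\eta < \sigma/4$.

Since $b$ is finite, $V_b(z) \to 0$ as $|z| \to 1$. We take $N$ so large that $b$ has no zeros in $\{|z| > 1 - 1/N\}$ and
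\begin{equation}
\label{eq:b-negligible}
V_b(p_k) \le \frac{\eta}{48n^2} \qquad \text{for all } k.
\end{equation}
Finally, by averaging over rotations, we position the arcs so that
\begin{equation}
\label{eq:rotation}
\frac1N \sum_k \log \frac{1}{|u(p_k)|} \, \le \, \int_{\T} \log \frac{1}{|u((1-h/N)\xi)|} \, dm(\xi).
\end{equation}
In particular, $u(p_k) \ne 0$ for all $k$.

\medskip

{\em Step 1. The choice of $v_N$.} Let
$$
M_k = N \sum_{\alpha \in Q_k :\, u(\alpha) = 0} (1-|\alpha|).
$$
We distinguish three kinds of indices:
\begin{itemize}
\item $k$ is {\em marked} if $|\ell_u(p_k)| \ge \eta$.
\item $k$ is {\em active} if $k$ is odd, $M_k \ge \kappa$ and no index $j$ with $|j-k| \le L$ is marked.
\item $k$ is {\em good} if $k$ is marked or $k-1$ is active.
\end{itemize}
A good index is never active.

For each active $k$, select some of the zeros of $u$ in $Q_k$ so that
$$
\kappa \, \le \, N \sum_{\text{selected } \alpha \in Q_k} (1-|\alpha|) \, \le \, 2.
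$$
This is possible: if $M_k \le 2$, take all the zeros, and otherwise add them one at a time until the sum exceeds $1$, noting that each term is less than $1$. Let $v_N$ be the Blaschke product formed from the selected zeros.

\medskip

{\em Step 2. A lower bound at good indices.} We claim that
\begin{equation}
\label{eq:good}
\delta_{B_a}(p_k) \ge \frac{\eta}{8n} \, |u(p_k)|, \qquad k \text{ good}, \quad a \in K_n.
\end{equation}
Let $k$ be good and put $w = u_1(p_k)$. As $k$ is not active, $u_1$ has no zeros in $Q_k$, and Lemma \ref{no-cancellation} applies to $u_1$ at $p_k$. By \eqref{eq:off-diagonal},
\begin{equation}
\label{eq:V-v}
V_{v_N}(p_k) \, \le \, 2C_0 h \sum_{j \text{ active}} \frac{1}{|j-k|^2} \, = \, \frac{1}{16n} \sum_{j \text{ active}} \frac{1}{|j-k|^2}.
\end{equation}
The last sum is less than $4$. Together with \eqref{eq:V-bounds} and \eqref{eq:b-negligible}, this gives $1 - |w| \le V_{u_1}(p_k) \le \frac{1}{2n}$. Thus Lemma \ref{psi-lemma} applies, and in particular,
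$$
|B_a(p_k)| \, \ge \, \frac{|u_2(p_k)|}{4n} \, \ge \, \frac{|u(p_k)|}{4n}.
$$
To prove \eqref{eq:good}, it remains to show that $|\ell_{B_a}(p_k)| \ge \eta/2$.

Suppose first that $k$ is marked. Then every active index $j$ satisfies $|j-k| > L$, so the sum in \eqref{eq:V-v} is at most $2/L$. Consequently,
$$
|\ell_{u_1}(p_k) \Psi_a(w)| \, \le \, 12 n^2 \, V_{u_1}(p_k) \, \le \, 12n^2 \biggl( \frac{\eta}{48n^2} + \frac{1}{8nL} \biggr) \, \le \, \frac{\eta}{2}.
$$
Since $|\ell_u(p_k)| \ge \eta$, formula \eqref{eq:shift} gives $|\ell_{B_a}(p_k)| \ge \eta/2$.

Suppose next that $k-1$ is active. Then $k$ is not marked, so $|\ell_u(p_k)| < \eta$. By \eqref{eq:off-diagonal}, the zeros selected in $Q_{k-1}$ ensure that $V_{u_1}(p_k) \ge \tau$. Lemma \ref{no-cancellation} and \eqref{eq:V-bounds} give
$$
|\ell_{u_1}(p_k)| \ge \frac{\tau}{2}, \qquad 1 - |w| \, \ge \, 1 - e^{-\tau/2} \, \ge \, \frac{\tau}{4}.
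$$
By Lemma \ref{psi-lemma}, $|\ell_{u_1}(p_k)\Psi_a(w)| \ge \tau^3/(128n) = 2\eta$. This time, \eqref{eq:shift} gives $|\ell_{B_a}(p_k)| \ge \eta$. The claim is proved.

\medskip

{\em Step 3. There are enough good indices.} Fix $a \in K_n$. Call $k$ {\em relevant} if $|B_a(z)| \le 1 - 1/n$ at some point $z \in T_k$. At such a point,
$$
\frac1n \, \le \, 1 - |B_a|^2 \, \le \, (1 - |u_2|^2) + \frac{1+|a|}{1-|a|}\,(1 - |u_1|^2) \, \le \, 2n V_u
$$
by \eqref{eq:V-bounds}. It follows from \eqref{eq:harnack} that
\begin{equation}
\label{eq:heavy}
V_u(p_j) \ge \sigma, \qquad k \text{ relevant}, \quad |j-k| \le 1.
\end{equation}

We claim that every relevant index $k$ is within distance $L+2$ of a good index. Let $j$ be the odd one of $k$ and $k+1$. If some index within distance $L$ of $j$ is marked, we are done. Otherwise, it suffices to show that $M_j \ge \kappa$, for then $j$ is active and $j+1$ is good.

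Assume that $M_j < \kappa$. Write $u = fg$, where $f$ is the subproduct formed from the zeros in $Q_j$. By \eqref{eq:diagonal}, $V_f(p_j) \le 4M_j/h < \sigma/10$. In particular, $|\varphi_\alpha(p_j)| \ge 1/2$ for each zero $\alpha$ of $f$, and so
$$
|\ell_f(p_j)| \, \le \, \sum_{f(\alpha) = 0} \frac{1 - |\varphi_\alpha(p_j)|^2}{|\varphi_\alpha(p_j)|} \, \le \, 2V_f(p_j) \, < \, \frac{\sigma}{5}.
$$
On the other hand, $g$ has no zeros in $Q_j$. By Lemma \ref{no-cancellation} and \eqref{eq:heavy},
$$
|\ell_g(p_j)| \, \ge \, \frac12 \Bigl( \sigma - \frac{\sigma}{10} \Bigr) \, = \, \frac{9\sigma}{20}.
$$
Thus $|\ell_u(p_j)| \ge \sigma/4 > \eta$. This means that $j$ is marked, which is a contradiction.

\medskip

{\em Step 4. Summation.} For each relevant $k$, choose a good index $k'$ with $|k'-k| \le L+2$. Then $T_k \subset B_h(p_{k'}, D_2)$, where $D_2$ depends only on $h$ and $L$. Below, $C$ denotes constants which depend only on $n$. Since $\lambda \ge N/2$ on $\mathcal A_N$, Lemma \ref{spreading} and \eqref{eq:good} give
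$$
N^2 \int_{T_k} \log \frac{1}{\delta_{B_a}} \, dA \, \le \, C \biggl( 1 + \log \frac{1}{|u(p_{k'})|} \biggr).
$$
By \eqref{eq:V-bounds} and \eqref{eq:heavy}, we have $1 \le \frac{2}{\sigma} \log \frac{1}{|u(p_k)|}$. Each index occurs as $k'$ at most $2L+5$ times. Summing over the relevant indices, we obtain
$$
\Lambda_N \Bigl( B_a, 1 - \frac1n \Bigr) \, \le \, \frac{C}{N} \sum_k \log \frac{1}{|u(p_k)|},
$$
and \eqref{eq:selection} follows from \eqref{eq:rotation}.
\end{proof}

\section{Generic factorizations}

In this section, we show that most factorizations of $u$, in the sense of Baire category, satisfy the conclusion of Theorem \ref{factor-thm}.

\begin{proof}[Proof of Theorem \ref{factor-thm}]
List the zeros of $u$ as $\alpha_1, \alpha_2, \dots$ and let $X = \{1,2\}^{\mathbb N}$, with the product topology. For $\omega \in X$, define
$$
u_1^\omega = \prod_{i :\, \omega_i = 1} \frac{-\overline{\alpha_i}}{|\alpha_i|} \, \varphi_{\alpha_i}, \qquad u_2^\omega = u/u_1^\omega, \qquad B_a^\omega = u_2^\omega \cdot (\varphi_a \circ u_1^\omega),
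$$
where a zero at the origin contributes the factor $z$. By the Blaschke condition, the tails of these products tend to $1$ locally uniformly in $\D$ and uniformly in $\omega$. Hence $u_1^\omega$ and $u_2^\omega$ depend continuously on $\omega$ in the topology of locally uniform convergence. The functions $B_a^\omega$ are inner and non-constant, so $(\omega,a) \mapsto B_a^\omega$ is a continuous map from $X \times \D$ to $\mathcal S$.

For $j = 1,2$, let $Y_j$ be the set of $\omega$ for which $u_j^\omega$ is maximal. The function $u_j^\omega$ is constant for only one $\omega$, so $Y_j$ is a $G_\delta$ set by Lemma \ref{g-delta}. It is dense, because it contains every $\omega$ for which $u_j^\omega$ is a non-constant finite Blaschke product.

For $n \ge 2$, let $U_n$ be the set of $\omega$ for which there is an integer $N \ge 2n$ with
$$
\Lambda_N \Bigl( B_a^\omega, 1 - \frac1n \Bigr) < \frac1n \qquad \text{for all } a \in K_n.
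$$
By Lemma \ref{annuli}(ii) and the compactness of $K_n$, the set $U_n$ is open.

To see that $U_n$ is dense, prescribe $\omega_1, \dots, \omega_M$. Let $b$ be the subproduct formed from the zeros $\alpha_i$ with $i \le M$ and $\omega_i = 1$, and apply Lemma \ref{selection}. When $N$ is large, none of $\alpha_1, \dots, \alpha_M$ lies in $\{|z| > 1-1/N\}$. Therefore, suitably normalized, $bv_N$ equals $u_1^\omega$ for some $\omega$ with the prescribed initial entries. By \eqref{eq:blaschke-mean}, the right side of \eqref{eq:selection} tends to $0$ as $N \to \infty$. Hence $\omega \in U_n$ if $N$ is large enough.

By Baire's theorem, there is a point $\omega \in Y_1 \cap Y_2 \cap \bigcap_n U_n$. Let $a \in \D \setminus \{0\}$ and $0<R<1$. For all large $n$, we have $a \in K_n$ and $R \le 1 - 1/n$, so that $\Lambda_N(B_a^\omega, R) < 1/n$ for some $N \ge 2n$. By Lemma \ref{annuli}(i), $B_a^\omega$ is a maximal Blaschke product.
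\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $F \in \mathcal I$. By Frostman's theorem, $u = \varphi_c \circ F$ is a Blaschke product for some $c \in \D$. If $u$ is finite, then $F$ is maximal and we take $F_a = F$. Otherwise, let $B_a$ be the family given by Theorem \ref{factor-thm} and put
$$
F_a = \varphi_c^{-1} \circ B_a.
$$
The map $a \mapsto \varphi_a$ is continuous in the supremum norm, and $\varphi_c^{-1}$ is Lipschitz on $\overline{\D}$. Hence $a \mapsto F_a$ is a continuous map from $\D$ to $\mathcal I$ with $F_0 = F$. Since maximality is preserved by post-composition with automorphisms, $F_a$ is maximal for $a \ne 0$.

Letting $a \to 0$ shows that maximal Blaschke products are dense in $\mathcal I$. They form a $G_\delta$ set by Lemma \ref{g-delta}, because the inclusion $\mathcal I \subset \mathcal S$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
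Part (a) holds because maximal Blaschke products are indestructible.

For (b), Theorem \ref{main-thm} shows that the closed convex hull of the maximal Blaschke products contains $\mathcal I$. It also contains every constant of modulus at most $1$, since $a \in \D$ is the average over $\zeta \in \T$ of the automorphisms $z \mapsto \varphi_{-a}(\zeta z)$. Now apply Marshall's theorem.

For (c), apply the Douglas--Rudin theorem. After multiplying the numerator and the denominator by $z$, we may assume that both lie in $\mathcal I$, and we approximate each of them using Theorem \ref{main-thm}.
\end{proof}

\section{The little Bloch space}

In this section, we prove Theorem \ref{bloch-thm}. As in \cite{AAN}, we obtain $F$ from the Herglotz transform of a positive measure which varies slowly from one scale to the next. We use a very lacunary Riesz product, for which the M\"obius distortion can be estimated from both sides.

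\begin{proof}[Proof of Theorem \ref{bloch-thm}]
{\em Step 1. The construction.} Let $t_k = \frac12 k^{-1/4}$ and $P_0 = H_0 = 1$. For integers $q_k$ to be chosen, define
$$
P_k(z) = P_{k-1}(z) \Bigl( 1 + \frac{t_k}{2} \bigl( z^{q_k} + z^{-q_k} \bigr) \Bigr), \qquad H_k(z) = H_{k-1}(z) + t_k z^{q_k} P_{k-1}(z).
$$
The $P_k$ are Laurent polynomials which are positive on $\T$. We require $q_k$ to exceed the degree of $P_{k-1}$. Then $H_k$ is a polynomial with $H_k(0) = 1$ and $\re H_k = P_k$ on $\T$. Put
$$
\varepsilon_k = \frac{t_k}{100} \min_{\T} P_{k-1}, \qquad r_k = 1 - \frac{1}{q_k}, \qquad r_0 = \frac12.
$$

Suppose that $q_1, \dots, q_{k-1}$ have been chosen. First pick $s_k \in (r_{k-1}, 1)$ so that for $z = r\xi$ with $s_k \le r < 1$ and $\xi \in \T$,
\begin{equation}
\label{eq:riesz1}
|\re H_{k-1}(z) - P_{k-1}(\xi)| + |P_{k-1}(z) - P_{k-1}(\xi)| + (1-r)\bigl( |H_{k-1}'(z)| + |P_{k-1}'(z)| \bigr) \le \varepsilon_k.
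\end{equation}
Then pick $q_k$ so large that $r_k > s_k$,
\begin{equation}
\label{eq:riesz2}
|H_k - H_{k-1}| + |H_k' - H_{k-1}'| \le 2^{-k} \min_{j \le k} \varepsilon_j \qquad \text{on } \{|z| \le s_k\},
\end{equation}
and
\begin{equation}
\label{eq:riesz3}
\int_{\T} \sqrt{P_k} \, dm \le \Bigl( 1 - \frac{t_k^2}{40} \Bigr) \int_{\T} \sqrt{P_{k-1}} \, dm.
\end{equation}
The last condition can be met because, as $q_k \to \infty$, the ratio of the two integrals tends to $\int_{\T} \sqrt{1 + t_k \re \xi} \, dm(\xi)$. This limit is at most $1 - t_k^2/32$, since $\sqrt{1+x} \le 1 + x/2 - x^2/16$ for $|x| \le 1/2$.

The integers $q_k$ are strictly increasing, so $r_k$ and $s_k$ tend to $1$. By \eqref{eq:riesz2}, the $H_k$ converge locally uniformly to a function $H$ with $H(0) = 1$ and $\re H > 0$. Set $F = (H-1)/(H+1)$. Then
$$
1 - \mu_F(z) = \frac{(1-|z|^2)|H'(z)|}{2 \re H(z)}.
$$

\medskip

{\em Step 2. Estimates for the distortion.} Let $z = r\xi$ with $s_k \le r \le s_{k+1}$, and write $P = P_{k-1}(\xi)$. By \eqref{eq:riesz2}, $|H - H_k| + |H' - H_k'| \le \varepsilon_k$ at $z$. Put $x = q_k(1-r)r^{q_k-1}$, so that $0 \le x \le 1$. From \eqref{eq:riesz1} and the definition of $H_k$, we get
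$$
\bigl| \re H(z) - P(1 + t_k \re z^{q_k}) \bigr| \le 2\varepsilon_k, \qquad \bigl| (1-r)|H'(z)| - t_k x P \bigr| \le 2\varepsilon_k.
$$
Since $t_k \le 1/2$ and $2\varepsilon_k \le t_k P/50$, it follows that
\begin{equation}
\label{eq:riesz4}
P/3 \le \re H(z) \le 2P \qquad \text{and} \qquad 1 - \mu_F(z) \le 4t_k.
\end{equation}
Thus $1 - \mu_F(z) \to 0$ as $|z| \to 1$. When $r = r_k$, we have $x \ge 1/e$, and the same estimates give
\begin{equation}
\label{eq:riesz5}
1 - \mu_F(r_k\xi) \ge t_k/20, \qquad \xi \in \T.
\end{equation}
In particular, $F$ is not constant.

\medskip

{\em Step 3. Maximality.} Fix $0<R<1$. If $|F(r_k\xi)| < R$, then $\re H(r_k\xi) \ge (1-R)/2$, and so $P_{k-1}(\xi) \ge (1-R)/4$ by \eqref{eq:riesz4}. By Chebyshev's inequality and \eqref{eq:riesz3}, the set of such $\xi$ has measure at most
$$
\frac{2}{\sqrt{1-R}} \prod_{j<k} \Bigl( 1 - \frac{t_j^2}{40} \Bigr) \, \le \, C_R \, e^{-c\sqrt k},
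$$
where $c > 0$ is an absolute constant. By \eqref{eq:riesz5}, the integral in \eqref{eq:criterion} at $r = r_k$ is at most $C_R \, e^{-c\sqrt k} \log(20/t_k)$, which tends to $0$. Theorem \ref{criterion} shows that $F$ is a maximal Blaschke product.

Finally, $F$ lies in the little Bloch space because $\delta_F \le 1 - \mu_F$. It is an infinite product, since $\mu_B(z) \to 0$ as $|z| \to 1$ for every non-constant finite Blaschke product $B$.
\end{proof}

\end{document}
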